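# Locking and Slippage of the Sloppy Gear: from exact long-tube currents to a sharp efficiency limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two types of particles sharing a passive single-lane tube can drive one another uphill. In the sloppy gear model of Slowey and Lu, this effect is known from numerical solutions for short tubes and from a hydrodynamic ansatz for long ones. We prove a formula for the long-tube currents for every energy landscape of the model, and show that backward crossings are exponentially rare. We also prove that the capacity of any Markov channel limits the ratio of its one-way fluxes, arbitrarily far from equilibrium. For equal hopping rates we locate the ratchet–dud boundary with explicit error bounds. In that case the efficiency of an $n$-site tube is below $[(\sqrt n-1)/(\sqrt n+1)]^2$ at all concentrations, and this ceiling is asymptotically attained. A non-uniform tube with only two sites can nevertheless approach unit efficiency.

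## I. Introduction

Particles that cannot pass one another do not diffuse independently. Hodgkin and Keynes [1] used this fact to explain why the ratio of the one-way fluxes through a potassium channel is a power $\nu>1$ of the activity ratio. In specific pore models, $\nu$ reflects the occupancy and does not exceed the number of sites [1,2].

With two types of particles, the same constraint allows pumping. This has been found numerically in several lattice models [3–5]. Slowey and Lu [6] solved the master equation for tubes of three and five sites. They identified a *ratchet mode*, in which one type flows against its gradient, and a *dud mode*, in which neither does. One current vanishes on the boundary between the modes, so the tube is infinitely selective there. They explained these effects, and the higher efficiency of the longer tube, by the picture of two loosely meshed gears.

The closest analytical work is by Brzank and Schütz [7,8]. They predicted the currents in long tubes by inserting the self-diffusion coefficient of a ring into a hydrodynamic ansatz. We know of no proof of their prediction. The difficulty is that, with unequal hopping rates, the faster type enters more often, and even the total occupancy has no closed dynamics.

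In this work we prove the predicted long-tube currents for all hopping rates. We then go past the ansatz, with bounds on selectivity and efficiency that hold at every length and every distance from equilibrium. Our main tool is to treat a tagged particle as a *piston* that separates the two baths.

Section II sets up the model. Section III treats long tubes with arbitrary landscapes. Section IV treats selectivity at finite length, and Sec. V treats efficiency.

## II. Kinetic model

A tube of $n\ge2$ sites joins two baths $Z=L,R$. Each site is empty or holds one particle of type $X=A,B$. The landscape of [6] consists of binding energies $E_{s,X}$, barriers $E_{b,X}$ and solvation free energies $F_{sol,X}$, in units of $k_BT$.

A particle hops to an empty neighboring site, or leaves from an end site, at rate $k_X$. It enters an empty end site at rate $k_Xz_{X,Z}$. Here
$$k_X=1/\tau_X=e^{E_{s,X}-E_{b,X}},\qquad z_{X,Z}=[X]_Z\,e^{F_{sol,X}-E_{s,X}},$$
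and all concentrations $[X]_Z$ are positive. We define
$$z_Z=z_{A,Z}+z_{B,Z},\quad \rho_Z=\frac{z_Z}{1+z_Z},\quad p_{X,Z}=\frac{z_{X,Z}}{z_Z},\quad a=\ln\frac{z_L}{z_R}.$$
By reflection we take $a\ge0$, so that $\Delta\rho=\rho_L-\rho_R\ge0$. The force on type $X$ is
$$\Delta\mu_X=\ln([X]_L/[X]_R)=a+\ln(p_{X,L}/p_{X,R}).$$

We write $s$ for a micro-state, $o_i\in\{0,1\}$ for the occupancy of site $i$, and $N=\sum_io_i$. The steady state is $\pi$. The product law in equilibrium with bath $Z$ is $\pi_Z$.

**Currents and dissipation:** Let $\Phi_X^+$ be the rate of complete left-to-right crossings by type $X$, and $\Phi_X^-$ the rate of right-to-left crossings. The current is $J_X=\Phi_X^+-\Phi_X^-$.

The bonds are $b=0,\dots,n$, where $0$ and $n$ are the mouths. An *edge* $e$ is a pair of micro-states related by one move. Its stationary probability fluxes are $f_e$ for the rightward move and $g_e$ for the leftward move. The entropy production is [9]
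$$\dot S=\sum_XJ_X\Delta\mu_X=\sum_e(f_e-g_e)\ln\frac{f_e}{g_e}=\sum_bD_b,\tag{1}$$
where $D_b\ge0$ collects the edges at bond $b$.

**Gear angle:** Let $Q_b(t)$ be the net number of particles that have crossed bond $b$ since time $0$. Let $M_b(t)$ be the same count with weight $\tau_X$ for type $X$. By *drift* we mean the expected rate of change given the micro-state.

The weights cancel the hopping rates, as observed in [8]. Put $o_0=\rho_L$, $o_{n+1}=\rho_R$, $\omega_0=1-\rho_L$, $\omega_n=1-\rho_R$, and $\omega_b=1$ otherwise. Then
$$\text{drift of }\omega_bM_b=o_b-o_{b+1}.\tag{2}$$
The *gear angle* $W=\sum_b\omega_bM_b$ therefore has drift $\Delta\rho$ in every micro-state. Hence
$$\tau_AJ_A+\tau_BJ_B=\Delta\rho/\ell,\qquad \ell=n+1-\rho_L-\rho_R.\tag{3}$$

## III. Dud–Ratchet Transition in Long Tubes

### A. Currents for every landscape

**Result 1.** *Fix any landscape and any concentrations with $z_L>z_R$. Then*
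$$\Phi_A^-+\Phi_B^-\le Ce^{-cn},\tag{4}$$
$$\lim_{n\to\infty}nJ_X=\frac{p_{X,L}\,\Delta\rho}{p_{A,L}\tau_A+p_{B,L}\tau_B}.\tag{5}$$

Here and below, $c$ and $C$ are positive constants that depend only on the landscape and the concentrations. Equation (5) is the prediction of [8].

Both types thus flow away from the bath with the larger $z_Z$. If the two gradients are opposed and $z_L\ne z_R$, every sufficiently long tube is a ratchet. The current ratio tends to $z_{B,L}/z_{A,L}$, whatever the barriers.

For example, the landscape diagram of [6] has $[A]_L=1$, $[A]_R=[B]_L=1000$, $[B]_R=100$ and $F_{sol,B}=E_{s,B}$. Its dud region collapses onto the line $F_{sol,A}-E_{s,A}=\ln(900/999)$. A drives B when the difference is larger, and B drives A when it is smaller.

We prove Result 1 by showing first that the file does not slip backward, and then that the mouth cannot sort the particles it feeds in.

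### B. Absence of backward slip

**Backward crossings.** Give site $i$ the coordinate $\omega_0+i-1$, and the baths the coordinates $0$ and $\ell$. Then $W$ is the total $\tau$-weighted displacement.

Let $\Gamma=\sum\tau x(\ell-x)$, summed over the particles in the tube, with $x$ the coordinate. We have $cnN^2\le\Gamma\le Cn^2N$. Summation by parts in Eq. (2) shows that the drift of $\Gamma$ is at least $(\rho_L+\rho_R)(n-1)-2N$. It is therefore at least $cn$ on a set $\{\Gamma\le c_1n^3\}$.

Both the jump size and the total jump rate of $\Gamma$ are at most $Cn$. For small fixed $\lambda$, the drift of $e^{-\lambda\Gamma/n^2}$ is thus at most $-(c/n)e^{-\lambda\Gamma/n^2}$ on that set, and at most $(C/n)e^{-\lambda c_1n}$ elsewhere. Its stationary mean is zero, so $\pi(\Gamma\le c_1n^3/2)\le Ce^{-\lambda c_1n/2}$. In particular, $\pi(N\le c_0n)\le Ce^{-cn}$ for some $c_0>0$.

Suppose a particle enters on the right, finds $N$ others, and leaves on the left. Those $N$ particles must leave on the left first, and no later entrant has a positive displacement when the crossing ends. Thus $W$ falls by at least $cN^2$.

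Since $W$ has drift $\Delta\rho$, bounded jumps and jump rate at most $Cn$, the process $e^{-\lambda W/n}$ is a supermartingale for small $\lambda$. Such a fall therefore has probability at most $e^{-cN^2/n}$. This proves Eq. (4). Equations (1) and (3) now give
$$\dot S\le C/n.\tag{6}$$

**Backward excursions.** We next show that in the steady state, for fixed $x\in(0,1]$ and with errors that are $o(n)$ in probability,
$$\max_{0\le t\le t'\le n^2}[Q_0(t)-Q_0(t')]=o(n),\qquad \min_{0\le t\le n^2}\sum_{i\le xn}o_i(t)\ge\rho_Rxn-o(n).\tag{7}$$

For $t\in\mathbb R$, define
$$u^n(b/n,t)=\frac1n\Big[Q_b(n^2t)-\sum_{1\le i\le b}o_i(0)\Big],$$
interpolated linearly in space. Define $m^n$ in the same way with weights $\tau_X$. Both are uniformly Lipschitz in space, and $-\partial_xu^n$ is the occupancy.

Average the forward and backward martingale decompositions of $Q_b$, as in [10]. The resulting drift is
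$$V_b(s)=\frac1{2\pi(s)}\sum_{e\ni s\text{ at }b}(f_e-g_e).$$
Split $V_b=V_b'+V_b''$, where $V_b'$ contains the edges with $\frac12\le f_e/g_e\le2$. On those edges $\pi(s)\ge c\max(f_e,g_e)$. On the others $|\ln(f_e/g_e)|\ge\ln2$. Equations (1) and (6) therefore give
$$\sum_b\mathbb E\big[(V_b')^2+|V_b''|\big]\le C/n.$$
After rescaling, $nV'$ is bounded in $L^2$ and $nV''$ vanishes in $L^1$. The martingales of different bonds are orthogonal, so their rescaled spatial averages have variance $O(1/n)$.

The same estimates hold for $M_b$. Hence $(u^n,m^n)$ is tight for locally uniform convergence, and every limit $(u,m)$ is continuous with $\partial_tu,\partial_tm\in L^2_{\rm loc}$.

Put $\varrho=-\partial_xu\in[0,1]$. For smooth $\phi$ on $[0,1]$, Eq. (2) yields
$$\frac{d}{dt}\int\phi\,m=\phi(0)\rho_L-\phi(1)\rho_R+\int\phi'\varrho.$$
Thus $\partial_tm=-\partial_x\varrho$. For almost every $t$, the profile $\varrho$ lies in $H^1$ and has boundary values $\rho_L$ and $\rho_R$.

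At such a time, $u(1,t)<u(x,t)<u(0,t)$ for $0<x<1$. The particles passing $x$ then stay inside the tube at nearby times, and each carries the weight $\tau_A$ or $\tau_B$. It follows that $\partial_tu=\kappa\,\partial_tm$ almost everywhere, with $\kappa(x,t)$ between $k_A$ and $k_B$. Therefore
$$\partial_t\varrho=\partial_x(\kappa\,\partial_x\varrho).$$
Test this equation with $(\varrho-\rho_L)_+$ and $(\rho_R-\varrho)_+$, which vanish at both ends. By Poincaré's inequality their $L^2$ norms decay exponentially. They are bounded for all $t\in\mathbb R$, so they vanish. Hence $\rho_R\le\varrho\le\rho_L$, which gives the second part of Eq. (7).

Moreover, $\frac{d}{dt}\int_0^xm=\rho_L-\varrho(x,t)\ge0$. Dividing by $x$ and letting $x\to0$ shows that $m(0,\cdot)$ is nondecreasing.

If $u(0,\cdot)$ were not nondecreasing, it would decrease over an interval too short for any particle to traverse the tube. When $Q_0$ reaches its minimum on that interval, all new left entrants have left again. At that moment $M_0$ has fallen by at least $\min_X\tau_X$ times the fall of $Q_0$, contradicting the monotonicity of $m(0,\cdot)$. This completes Eq. (7).

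### C. Piston mechanism

Assign the charge $p_{B,L}$ to A and $-p_{A,L}$ to B. Let $Y$ be the net charge crossing bond $0$ up to time $T=n^2$. By Eq. (3), it remains to prove $\mathbb EY=o(n)$. The idea is that a sorted block of particles stores free energy, which the particle ahead of the block cannot supply.

**Blocks.** Fix a large integer $K$. For each $b$, the ratios $b/L$ with $L=\lfloor2^{-k}n\rfloor\ge b$ sum to at most $2$. By Eq. (6), one of the lengths $L$ with $K<k\le2K$ therefore satisfies
$$\sum_{b\le L}\frac bLD_b\le\frac{C}{nK}.\tag{8}$$
Set $R=\lfloor\rho_RL/2\rfloor$. Fix a large $U$ and a small $\delta$. Error terms $O(\ln n)$ may depend on $K$, $U$ and $\delta$.

Give the $r$th particle from the left the label $Q_0-r+1$. A particle keeps its label while it is in the tube. Block $i$ consists of the labels in $(iR,(i+1)R]$, for $0\le i<\lceil Un/R\rceil$.

For block $i$, start $(s,Q_0)$ from $\pi$ with $Q_0=0$. Kill the process when $Q_0$ reaches $-R$ or $(i+1)R$, or when the first $L$ sites hold fewer than $R$ particles. Write the law of the survivors as $P_t(s,Q_0)=\pi(s)\,y_t(s,Q_0)$.

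Let $\mathcal K$ be the law of the killing event up to time $T$. It has mass at most one, and integrands are evaluated just before killing.

**Dissipation of the killed process.** An edge between surviving states has fluxes $\hat f=f_ey$ and $\hat g=g_ey'$, where $y,y'$ are the values at its ends. Put
$$d=\big(\sqrt{\hat f}-\sqrt{\hat g}\big)^2\le2y'\big(\sqrt{f_e}-\sqrt{g_e}\big)^2+2f_e\big(\sqrt y-\sqrt{y'}\big)^2.\tag{9}$$
To bound the last term, differentiate $\sum\pi\,(y\ln y-y)$ in time. Stationarity of $\pi$ and the inequality $y\ln(y/y')-y+y'\ge(\sqrt y-\sqrt{y'})^2$ give
$$\int_0^T\!\sum f_e\big(\sqrt y-\sqrt{y'}\big)^2dt\le\sum P_T\,(1-\ln y_T)+\int(1-\ln y)\,d\mathcal K=O(\ln n).\tag{10}$$
The last step is Jensen's inequality, since the integrals of $1/y$ against $P_T$ and $\mathcal K$ are polynomially bounded in $n$.

**Free energy behind a piston.** Take a label $j\in(iR,iR+\delta R]$. If $Q_0\ge j$, this particle is among the first $R-1$, so it sits at some site $x<L$.

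Split the state into the *rear* $\beta$, the contents of the sites left of $x$, and the *front* $\varphi$, which consists of $x$ and the remaining contents. Together they determine $Q_0$. If $Q_0<j$, the rear has no sites and $\varphi=(s,Q_0)$. Define
$$\Lambda=\ln\frac{P_t(\beta\mid\varphi)}{\pi_L(\beta)},\qquad H(t)=\sum P_t\Lambda\ge0,\qquad H(0)=0.$$
The derivative $\dot H$ is the flux-weighted sum of the changes of $\Lambda$, where a killing counts as the change $-\Lambda$. The surviving moves are of three kinds.

(i) Moves within the rear, including bond $0$, obey detailed balance with respect to $\pi_L$. Each edge contributes $-(\hat f-\hat g)\ln(\hat f/\hat g)\le-d$.

(ii) Moves $\varphi\to\varphi'$ that leave the rear unchanged have rates independent of $\beta$. Apply $\ln w\le w-1$ to $w=P_t(\beta\mid\varphi')/P_t(\beta\mid\varphi)$ and sum over $\beta$. The contribution is at most the killing flux of that move.

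(iii) Hops of $j$ between $x$ and $x+1$ join $(\beta,\varphi)$ to $((\beta,\emptyset),\varphi')$ and never kill. Let $k$ be the hopping rate of $j$, and put
$$F=\sum_\beta\hat f=kP_t(\varphi),\qquad G=\sum_\beta\hat g,\qquad G_0=k(1-\rho_L)P_t(\varphi').$$
By the log-sum inequality, these hops contribute
$$-\sum_\beta(\hat f-\hat g)\ln\frac{\hat f}{\hat g}+(F-G)\ln\frac F{G_0}\le(F-G)\ln\frac G{G_0}.$$

Let $\bar d=(\sqrt F-\sqrt G)^2\le\sum_\beta d$. We have $F-G=\bar d+2\sqrt G(\sqrt F-\sqrt G)$, $G\le CG_0$, and $|\ln(G/G_0)|\le|G-G_0|/\sqrt{GG_0}$. The contribution of (iii) is therefore at most
$$C\bar d+2\sqrt{\bar d}\;|G-G_0|/\sqrt{G_0}.\tag{11}$$

Now $G-G_0=k\sum_{\beta'}P_t(\beta',\varphi')(\rho_L-o_x)$. By Eq. (2), $\rho_L-o_x$ is the drift of $\sum_{b<x}\omega_bM_b$, which involves only rear moves. So $G-G_0$ is a sum, with bounded coefficients, of the net fluxes and killing fluxes of the rear.

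The total flux of rear moves is at most $CxP_t(\varphi')$. The Cauchy–Schwarz inequality thus gives
$$(G-G_0)^2/G_0\le Cx\,\mathcal D(\varphi'),$$
where $\mathcal D(\varphi')$ is the sum of $d$ over the rear edges with front $\varphi'$, plus the rear killing flux. Expression (11) is then at most $Cx\bar d+\mathcal D(\varphi')$, and the edge terms in $\mathcal D$ are cancelled by (i). Integrating $\dot H$, we obtain
$$\int\Lambda\,d\mathcal K\le1+C\int_0^T\sum_{\text{hops of }j}x\,d\;dt.\tag{12}$$

**The blocks are unsorted.** Let $S(\beta)$ be the charge of the rear, which holds fewer than $R$ particles. Under $\pi_L$, given the occupancies, the charges are independent with mean zero and range one.

Put $\Psi=\delta|S|-\delta^2R/8$. Hoeffding's lemma gives $\sum_\beta\pi_L(\beta)e^\Psi\le2$ over the allowed rears, so $\int e^{\Psi-\Lambda}d\mathcal K\le CnT$. By Jensen's inequality,
$$\int\Psi\,d\mathcal K\le\int\Lambda\,d\mathcal K+O(\ln n).$$

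Let $S_i$ be the charge of block $i$ at the moment of killing if the process is killed by reaching $(i+1)R$ before time $T$, and zero otherwise. In the first case $|S_i|\le|S(\beta)|+\delta R+1$.

Average Eq. (12) over $j$, insert Eqs. (9) and (10), and sum over $i$. Different labels hop along different edges. Different blocks involve disjoint values of $Q_0$, so their factors $y'$ sum to at most one. With Eq. (8), this gives
$$\sum_i\mathbb E|S_i|\le2\delta(U+1)n+\frac{Cn}{\delta^2K}+O(\ln n).\tag{13}$$

Suppose $Q_0<Un$ throughout $[0,T]$. Between the first visits of $Q_0$ to $iR$ and to $(i+1)R$, the entering charge is $S_i$, plus at most one for each older label that left and was replaced. By Eq. (7), with probability tending to one, no premature killing occurs and only $o(n)$ older labels are replaced. Hence
$$|Y|\le\sum_i|S_i|+R+o(n).$$
Let $n\to\infty$, $K\to\infty$, $\delta\to0$ and $U\to\infty$, in that order. The last limit uses the tightness of $u^n$. We obtain $Y/n\to0$ in probability.

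Finally, let $N_X^\pm$ count the crossings completed up to time $T$, and let $N^-=N_A^-+N_B^-$. The net transfer of type $X$ across any bond is $N_X^+-N_X^-+O(n)$, so
$$|Y|\le C\big(n+|W(T)|/n+N^-\big).$$
Since $W(T)/n^2$ is bounded in $L^2$ and $\mathbb EN^-\to0$, the variables $Y/n$ are uniformly integrable. Thus $\mathbb EY/n=n(p_{B,L}J_A-p_{A,L}J_B)\to0$, which with Eq. (3) proves Eq. (5). ∎

## IV. Selectivity at Finite Length

### A. Capacity limits the flux ratio

**Result 2.** *For every length, landscape and set of concentrations,*
$$\sum_XJ_X\ln\frac{\Phi_X^+}{\Phi_X^-}\le n\dot S.\tag{14}$$
*The same holds for any finite irreducible Markov channel with local detailed balance that holds at most $n$ particles and moves one at a time.*

For a particle $j$ in the channel, let $h_j$ be its probability of leaving on the right, given the present state. Set $h_j=0$ in the left bath and $h_j=1$ in the right bath. For a particle of type $X$, put
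$$\psi_j=(1-h_j)\Phi_X^++h_j\Phi_X^-.$$
A prime will denote the value after a transition, and $\langle\cdot\rangle$ the flux-weighted sum over directed transitions.

While $j$ is inside, $h_j$ has zero drift. Only entering particles therefore contribute to $\langle\sum_j(\psi_j'/\psi_j-1)\rangle$. Left entries of type $X$ contribute $\Phi_X^--\Phi_X^+$, and right entries contribute the opposite. The total is zero.

Define $\gamma=\frac1n\sum_j\ln(\psi_j/\psi_j')$, which is odd under reversal of the transition. The sum has at most $n$ nonzero terms. The arithmetic–geometric mean inequality then gives
$$\langle e^{-\gamma}-1\rangle\le\frac1n\Big\langle\sum_j(\psi_j'/\psi_j-1)\Big\rangle=0.$$
The logarithms telescope along each particle's visit, so $n\langle\gamma\rangle$ is the left side of Eq. (14).

For a transition with flux $f$ and reverse flux $g$, we have $f\ln(f/g)-f\gamma\ge f-ge^\gamma$. This is the usual variational bound on entropy production [11]. Summing over transitions gives $\dot S-\langle\gamma\rangle\ge\langle1-e^{-\gamma}\rangle\ge0$. ∎

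For a single type, Eq. (14) says that the Hodgkin–Keynes exponent is at most the capacity, whatever the interactions. The constant $n$ cannot be lowered. A two-state file alternating between $n-1$ and $n$ particles transfers exactly $n$ particles during each crossing, so path reversal gives $\Phi^+/\Phi^-=e^{na}$.

### B. Phase boundary for equal hopping rates

Let $k_A=k_B=1$. This covers the inert tube of [6] with arbitrary solvation energies.

The occupancies now form a one-species exclusion process, with crossing fluxes $\Phi^\pm$. The type of each entering particle is an independent label, so $J_X=p_{X,L}\Phi^+-p_{X,R}\Phi^-$. If $a=0$, then $\Phi^+=\Phi^-$ and the tube is a dud. For $a>0$, define $\nu$ by $\Phi^+/\Phi^-=e^{\nu a}$. Equation (3) gives
$$J_X=\frac{\Delta\rho}{\ell}\,p_{X,R}\,\frac{e^{\Delta\mu_X+(\nu-1)a}-1}{e^{\nu a}-1}.\tag{15}$$

**Result 3.** *Let $\bar\rho=a^{-1}\ln[(1+z_L)/(1+z_R)]$, which lies in $[\rho_R,\rho_L]$. For all $n$ and all $z_L>z_R$,*
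$$1\le\nu\le n,\tag{16}$$
$$|\nu-1-n\bar\rho|\le2\sqrt{n\ln[(n+1)(1+z_L)]}+n\sqrt a,\tag{17}$$
$$\Phi^-\le\rho_R\big[1-\rho_R(1-e^{-a})\big]^{(n-1)/2}.\tag{18}$$

By Eqs. (15) and (16), type $X$ is pumped exactly when
$$-(\nu-1)a<\Delta\mu_X<0.$$
Infinite selectivity occurs at the lower endpoint. For fixed $z_R$ and fixed $\Delta\mu_X<0$, Eqs. (17) and (18) place this point at $a\sim|\Delta\mu_X|/(n\rho_R)$.

For fixed $z_R$ and $a=o(n^{-2/3})$, Eq. (17) also gives $\Phi^-/\Phi^+\sim[(1-\rho_L)/(1-\rho_R)]^n$. This proves the finite-size formula of [7] in that window.

If the left bath contains only A and the right only B, the selectivity is $\xi=|J_B/J_A|=\Phi^-/\Phi^+$. It falls exponentially with $n$, but never below $(z_R/z_L)^n$.

We now prove Result 3. The bound $\nu\le n$ is Result 2 applied to the occupancy process.

**Piston reciprocity.** While a tagged particle is inside, each side of it exchanges particles with only one bath. The dynamics then obeys detailed balance with weight $z_L^{N_{\rm left}}z_R^{N_{\rm right}}$.

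Let $q_+(s,s')$ be the probability that a particle entering on the left in occupancy state $s$ leaves on the right, with state $s'$ remaining. Set it to zero if the entry site is occupied. Define $q_-$ likewise for the opposite direction. Reversing paths gives
$$z_R^{N(s)}q_+(s,s')=z_L^{N(s')}q_-(s',s).\tag{19}$$
Let $\mathcal C$ be the sum of either side over $s$ and $s'$, and let $h_\pm(s)=\sum_{s'}q_\pm(s,s')$. Writing $\pi[h]$ for a mean, we have
$$\Phi^+=z_L\pi[h_+],\qquad\Phi^-=z_R\pi[h_-],$$
$$\mathcal C=(1+z_R)^n\pi_R[h_+]=(1+z_L)^n\pi_L[h_-].\tag{20}$$

**The steady state is a mixture.** We use the standard stirring construction (see [12]). Swap the contents of neighboring sites at rate one, and resample each end site at rate $1+z_Z$ with mean $\rho_Z$. Each site traces back to a distinct resampling event. Hence $\pi$ is a mixture of product laws $\mu$ whose site activities $z_i$ equal $z_L$ or $z_R$.

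It follows that
$$\pi(s)z_L^{-N(s)}\le\pi(\text{empty})\le\pi(s)z_R^{-N(s)}.$$
With Eq. (19), this gives $\Phi^-/z_R\le\mathcal C\,\pi(\text{empty})\le\Phi^+/z_L$. Thus $\nu\ge1$.

Next, $\mathcal C\le(1+z_R)^{n-1}$, because $h_+$ vanishes when site $1$ is occupied. For each component $\mu$, the Cauchy–Schwarz inequality gives
$$\mu[h_-]^2\le\mathcal C\sum_{s:\,o_n=0}\mu(s)^2z_L^{-N(s)}\le\frac{\mathcal C}{(1+z_R)^2}\prod_{i<n}\frac{1+z_i^2/z_L}{(1+z_i)^2}.$$
Each factor is largest at $z_i=z_R$, which proves Eq. (18).

**Comparison with equilibrium.** Let $\mu_t$ be a product law whose log-activities are shifted by $t$ on some set of sites, and let $N'$ be the occupancy of that set. For $h=h_\pm$, put $w^2=-\ln\mu_t[h]$.

The derivative $\Delta=\frac{d}{dt}\ln\mu_t[h]$ is the change in the mean of $N'$ when $\mu_t$ is reweighted by $h$. Since $h\le1$, Jensen's inequality and Hoeffding's lemma give $\lambda\Delta\le w^2+\lambda^2n/8$ for all real $\lambda$. Hence $|\Delta|\le w\sqrt{n/2}$ and $|dw/dt|\le\sqrt{n/8}$.

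Let $w_\pm^2=-\ln\pi[h_\pm]$. Let $\tilde w_+$ and $\tilde w_-$ be the corresponding values under $\pi_R$ and $\pi_L$, respectively. Applying the last bound to every component of $\pi$ gives $|w_\pm-\tilde w_\pm|\le a\sqrt{n/8}$. By Eq. (20),
$$w_-^2-w_+^2=(\nu-1)a\le na,\qquad\tilde w_-^2-\tilde w_+^2=na\bar\rho.$$
Therefore
$$|\nu-1-n\bar\rho|\le\sqrt{2n}\,w_++n\sqrt{a/2}+na/4.$$
Finally, $\nu\le n$ implies
$$\Phi^+\ge\frac{\Delta\rho}{\ell n(1-e^{-a})}=\frac{z_L}{\ell n(1+z_L)(1+z_R)},$$
so $w_+^2\le2\ln[(n+1)(1+z_L)]$. This proves Eq. (17) for $a\le1$. For $a>1$ it follows from Eq. (16). ∎

## V. Limits of Entropic Efficiency

When A pumps B, the efficiency is $\eta=-J_B\Delta\mu_B/(J_A\Delta\mu_A)$. The second law gives only $\eta\le1$.

### A. A sharp ceiling for equal hopping rates

**Result 4.** *If $k_A=k_B$, then at all concentrations in the ratchet mode,*
$$\eta<\left(\frac{\sqrt\nu-1}{\sqrt\nu+1}\right)^2\le\left(\frac{\sqrt n-1}{\sqrt n+1}\right)^2.\tag{21}$$
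*The supremum over all concentrations satisfies*
$$\sup\eta=1-\frac4{\sqrt n}+O\!\left(\frac{\sqrt{\ln n}}{n}\right).\tag{22}$$

Put $\theta=\nu a$, $v_A=\ln(p_{A,L}/p_{A,R})$ and $v_B=\ln(p_{B,R}/p_{B,L})$. Pumping of B means $a<v_B<\theta$, which forces $v_A>0$. Normalization gives $p_{A,R}(e^{v_A}-1)=p_{B,R}(1-e^{-v_B})$. Equation (15) then yields
$$\eta=\frac{v_B-a}{v_A+a}\cdot\frac{\sinh\frac{\theta-v_B}2\,\sinh\frac{v_A}2}{\sinh\frac{v_B}2\,\sinh\frac{\theta+v_A}2}.$$
With $\chi(x)=\ln[\sinh(x/2)/(x/2)]$, this becomes
$$\eta=\frac{\theta+a-v_B-\theta a/v_B}{\theta+a+v_A+\theta a/v_A}\;e^{\chi(\theta-v_B)-\chi(v_B)-\chi(\theta+v_A)+\chi(v_A)}.\tag{23}$$

The function $\chi$ is increasing and convex on $[0,\infty)$, with $\chi(0)=0$. Hence $\chi(\theta+v_A)-\chi(v_A)\ge\chi(\theta)>\chi(\theta-v_B)$, and the exponent is negative. Since $v+\theta a/v\ge2\sqrt{\theta a}$, the prefactor is at most $(\sqrt\theta-\sqrt a)^2/(\sqrt\theta+\sqrt a)^2$. This proves Eq. (21).

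For Eq. (22), choose $v_A=v_B=a\sqrt\nu$. This is realized by $p_{A,L}=p_{B,R}=1/(1+e^{-a\sqrt\nu})$, and it does not affect $\nu$. The prefactor in Eq. (23) is then maximal, and the exponent vanishes as $a\to0$. Taking $z_L=n$, Eq. (17) gives $\nu=n-O(\sqrt{n\ln n})$ in that limit, and Eq. (22) follows. ∎

Near equilibrium, the middle expression in Eq. (21) is the Kedem–Caplan maximum [13] for the degree of coupling $(\nu-1)/(\nu+1)$. Result 4 shows that it remains a bound arbitrarily far from equilibrium.

The inert three-site and five-site tubes of [6] can therefore never exceed 7.2% and 14.6%. An efficiency of 50% requires at least 34 sites, and 90% requires more than 1400.

### B. A tight gear with two sites

The ceiling disappears if the two types may have different, site-dependent landscapes. Take $n=2$ and zero solvation energies. Give A the site energies $(\ln\varepsilon,0)$ and the barriers $(0,-\ln\lambda,-\ln\lambda)$, from left to right. Give B the mirror image.

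As $\lambda\to\infty$, A equilibrates with the right bath and B with the left bath. The fast moves connect every state except $(A,B)$. Up to a common factor $\mathcal N$, these eight states have product weights. Type A has weights $[A]_R/\varepsilon$ and $[A]_R$ on sites 1 and 2, and type B has $[B]_L$ and $[B]_L/\varepsilon$.

Balance at the remaining state gives
$$2\varepsilon\,\pi(A,B)=\mathcal N\big([A]_L[B]_L+[A]_R[B]_R\big)/\varepsilon.$$
Put $\Pi=[A]_L[B]_L-[A]_R[B]_R$. Evaluating each current at its slow mouth, we find
$$J_A/\mathcal N=\Pi/(2\varepsilon)+([A]_L-[A]_R)(1+[A]_R),$$
$$J_B/\mathcal N=\Pi/(2\varepsilon)+([B]_L-[B]_R)(1+[B]_L).$$

For $0<-\Delta\mu_B<\Delta\mu_A$ we have $\Pi>0$. As $\varepsilon\to0$, the ratio $J_B/J_A$ tends to one. Hence $\eta\to|\Delta\mu_B|/\Delta\mu_A$, which can be arbitrarily close to one. Bauer [5] obtained perfect coupling using strong repulsion between like particles. Here the only interaction is exclusion.

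## VI. Conclusion

For every landscape of the sloppy gear model with $z_L\ne z_R$, a long tube locks its two flows together and transmits the equilibrium composition set by the upstream bath. At finite length, the capacity limits the ratio of the one-way fluxes. For equal hopping rates this forces a loss of efficiency asymptotic to $4/\sqrt n$ at the best concentrations. Distinct binding sites can remove that loss with only two sites.

We have not obtained a rate of convergence in Eq. (5), the currents on the surface $z_L=z_R$ for unequal hopping rates, or the exact value of $\nu$ at finite bias. Whether the ceiling in Eq. (21) also holds for uniform tubes with $k_A\ne k_B$ remains open.
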